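\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\TB}{\mathcal{TB}_A}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Deformation classes of real torus bundles over tori}
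\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the connected components of the family of real structures, with given orbifold fundamental group, on principal elliptic bundles over complex tori of any dimension. If the extension class is nondegenerate, it follows that these real manifolds are quasi-simple. Catanese and Frediani had treated bases of dimension at most two, under a reality condition. The result is sharp: there are counterexamples to quasi-simplicity for all base and fibre dimensions at least two, and among elliptic bundles with degenerate extension class.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact differentiable manifold and $\sC(M)$ the space of its complex structures. An involution $\sigma$ of $M$ singles out the subspace $\sR(M,\sigma)$ of the structures for which $\sigma$ is antiholomorphic. The deformation problem for real manifolds asks how the components of $\sR(M,\sigma)$ are distributed among those of $\sC(M)$.

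\begin{df}
Two complex structures on $M$ are {\bf deformation equivalent} if they are linked by a finite chain of smooth paths in $\sC(M)$ and of pull-backs by diffeomorphisms homotopic to the identity. They are {\bf real deformation equivalent} if the paths can be taken in $\sR(M,\sigma)$ and the diffeomorphisms commute with $\sigma$. If the diffeomorphisms are not required to be homotopic to the identity, we speak of {\bf unmarked} equivalence.

A real manifold $(M,J,\sigma)$ is {\bf quasi-simple} if every $J'\in\sR(M,\sigma)$ which is deformation equivalent to $J$ is real deformation equivalent to $J$.
\end{df}

This is the notion of quasi-simplicity used in \cite{CF2}, taken modulo diffeomorphisms homotopic to the identity. The original notion of Degtyarev and Kharlamov \cite{DK} is the unmarked one, and we shall discuss both. Unmarked quasi-simplicity holds for rational surfaces \cite{DK} and fails for Campedelli surfaces \cite{KK}.

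We consider principal holomorphic bundles $X\to Y$ whose base is a complex torus of dimension $m\ge1$ and whose fibre is a complex torus of dimension $d\geq 1$. For $d=1$ we call them elliptic bundles. The fundamental group of $X$ is a central extension
$$1\to\La\to\Pi\to\Ga\to1,\qquad \La\cong\Z^{2d},\quad\Ga\cong\Z^{2m},$$
classified by an alternating map $A:\Ga\times\Ga\to\La$, which we extend linearly over $\R$ and $\C$. It is nondegenerate exactly when $\La$ is the centre of $\Pi$. Given a real structure $\sigma$, the lifts of $\mathrm{id}$ and $\sigma$ to the universal cover form the orbifold fundamental group
$$1\to\Pi\to\Pi_\sigma\to\Z/2\to1.$$

Frediani \cite{Fr} settled the case $m=d=1$ of Kodaira surfaces. Catanese and Frediani \cite{CF2} asked when the topology of a real torus bundle determines its deformation type, and studied the case $d=1$, $m=2$, with $A$ nondegenerate and the orientations of $\La$ and $\Ga$ fixed. Their Theorem C states that the real structures with given $\Pi_\sigma$ form a connected family. Their Theorem D concludes that these form a single deformation class, provided that $\dim\Ima A=2$ and that the Pfaffian of the pencil $A$ has a real zero (the reality condition).

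The complex side of the theory has advanced a great deal since then. Rollenske \cite{Ro1,Ro2} described the small deformations of these bundles, and their deformations in the large in many cases, including the above threefolds without the reality condition. Wehler \cite{We} studied their Teichm\"uller spaces. We know of no later work on the components of the real locus. Our first result determines them for elliptic bundles of every dimension.

\begin{thmA}
Let $d=1$, let $m$ be arbitrary and let $A$ be nondegenerate. Fix the orbifold fundamental group of a real bundle, and orientations of $\La$ and $\Ga$.

If $\dim\Ima A=2$, the corresponding real bundles are parametrized by a nonempty connected family. If $\dim\Ima A=1$, two of them lie in the same component if and only if the Hermitian forms defined by $A$ have the same signature.
\end{thmA}

Theorem \ref{count} gives the number of components for every $A$, degenerate or not. The signature is needed already for $m=2$, where it gives an exception to \cite[Theorem C]{CF2}: see Remark \ref{exception}.

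\begin{thmB}
Assume that $A$ is nondegenerate and that $d=1$ or $m=1$. Then every deformation of $X$ is again a principal torus bundle over a torus, and $(X,\sigma)$ is quasi-simple for every real structure $\sigma$.

Two such real manifolds are equivalent under unmarked real deformation if and only if there is an isomorphism of their orbifold fundamental group sequences which preserves the complex orientations of $\La$ and $\Ga$ and, if $\dim\Ima A=1$, the signature.
\end{thmB}

The orientations cannot be left out, even under the hypotheses of \cite[Theorem D]{CF2} (Example \ref{three}). One would like Theorem B to hold for all real torus bundles over tori, but neither of its hypotheses can be removed.

\begin{thmC}
{\rm (i)} For all $m,d\ge2$ there is a real bundle with nondegenerate $A$ whose deformation class contains $2^{m-1}$ real deformation classes for the same involution. At least $2^{m-2}$ of them remain distinct under unmarked equivalence.

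{\rm (ii)} For every $N\geq 1$ there is a real elliptic bundle with $m=2N+2$ and $\dim\ker A=2$ whose deformation class contains $N$ real deformation classes for the same involution, all distinct under unmarked equivalence.
\end{thmC}

Thus \emph{quasi-simplicity holds for all real bundles of dimensions $(m,d)$ with nondegenerate $A$ if and only if $\min(m,d)=1$.}

In \cite{CF2} the real Riemann relation is written as a quadratic matrix equation, which for $m=2$ is a single scalar equation. We read it instead as saying that a graph is isotropic for a member of a pencil of real alternating forms. For a nondegenerate member one has to study the complement of two hypersurfaces in a Lagrangian Grassmannian. The degenerate members are then crossed by means of a normal form.

Section 2 collects the known facts that we use, and section 3 deals with limits of torus bundles. Section 4 reduces the classification of real structures to linear algebra. The main work is in section 5, where Theorems A and B are proved. Section 6 contains the counterexamples.

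\section{Torus bundles over tori: generalities}

Let $G$ be the simply connected nilpotent Lie group containing $\Pi$ as a lattice, $\g$ its Lie algebra, and $M=\Pi\backslash G$. The subspace $Z=\La\otimes\R$ of $\g$ is central, and the bracket is given by $A$ on $W=\g/Z=\Ga\otimes\R$. Invariant will mean left invariant. A map is \emph{affine} if it lifts to $x\mapsto g\psi(x)$ with $g\in G$ and $\psi\in\mathrm{Aut}(G)$. Its \emph{linear part} is $d\psi$. By Malcev's theorem, automorphisms of $\Pi$ extend uniquely to $G$.

An almost complex structure $J$ on $\g$ with $JZ=Z$ induces $J_1$ on $Z$ and $J_2$ on $W$. Let $\bar U\subset Z_\C$ and $\bar V\subset W_\C$ be their $(-i)$-eigenspaces. Then $J$ is integrable if and only if the Riemann relation
\begin{equation}\label{RR}
A(\bar V,\bar V)\subset\bar U
\end{equation}
holds. The pairs $(J_1,J_2)$ satisfying \eqref{RR} form the Appell Humbert space $\TB$. We put no restriction on their orientations.

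We call $J\in\sC(M)$ a \emph{bundle structure} if $(M,J)$ is a principal holomorphic torus bundle over a torus whose fibre has fundamental group $\La\subset\Pi$. We use the following results.

\begin{itemize}
\item[(F1)] Up to diffeomorphisms homotopic to the identity, the bundle structures are the invariant complex structures with $JZ=Z$ (\cite[Theorem 6.8]{Cat04}, \cite{CF1}, \cite{Ro1}).
\item[(F2)] Every sufficiently small deformation of a bundle structure is, up to such a diffeomorphism, invariant (\cite[Theorem 2.6]{Ro2} together with \cite{CFGU}; see \cite{HST} for all nilmanifolds).
\item[(F3)] A compact complex manifold of dimension $n$ which has the integral cohomology algebra of a $2n$-torus and $n$ linearly independent closed holomorphic $1$-forms is a complex torus \cite{Cat02}.
\item[(F4)] Two sufficiently $C^1$-close actions of a compact Lie group on a compact manifold are conjugate \cite{Pa}.
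\end{itemize}

The next lemma is a special case of \cite[Theorem A]{We}; compare also \cite[Proposition 4.1]{CF2}. In our situation it has a short proof.

\begin{lem}\label{rigid}
Let $J,J'$ be invariant complex structures with $J'Z=Z$. A holomorphic map $h:(M,J)\to(M,J')$ homotopic to the identity is a right translation.
\end{lem}

\begin{proof}
Suppose that $\theta$ is an invariant complex $1$-form, $u$ is a function on $M$, and $\theta+du$ has type $(1,0)$ for $J$. Then $u$ is constant. Indeed, for an invariant field $\xi$ of type $(0,1)$ the function $\xi u=-\theta(\xi)$ is constant and has integral zero, so $u$ is holomorphic.

Lift $h$ to $x\mapsto x\exp u(x)$ with $u:M\to\g$. If $\theta$ is invariant, of type $(1,0)$ for $J'$ and zero on $Z$, then $h^*\theta=\theta+d(\theta\circ u)$. Hence $u$ is constant modulo $Z$, and the lift can be written $x\mapsto xg\exp u'(x)$ with $u':M\to Z$. Now $h^*\theta=R_g^*\theta+d(\theta\circ u')$ for every invariant $\theta$ of type $(1,0)$ for $J'$, where $R_g$ is right translation by $g$. The form $R_g^*\theta$ is invariant, so $u'$ is constant.
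\end{proof}

Right translations act trivially on $Z$ and on $W$. By (F1), each bundle structure $J$ therefore has a well defined \emph{period} $p(J)=(J_1,J_2)\in\TB$.

Following \cite{Ro1}, we call $Z$ \emph{stable} if it is preserved by every complex structure on $\g$. The following observation is also contained in the analysis of \cite{Ro1}.

\begin{lem}\label{stable}
If $\dim[\g,\g]\le2$, each complex structure $J$ on $\g$ preserves the centre or $[\g,\g]$. In particular $Z$ is stable if $A$ is nondegenerate and $\min(m,d)=1$.
\end{lem}

\begin{proof}
If $z$ is central, integrability gives $[Jz,Jy]=J[Jz,y]$ for all $y$. If $Jz$ is not central, $[Jz,\g]$ is thus a nonzero $J$-invariant subspace of $[\g,\g]$. So it equals $[\g,\g]$, which has dimension two. In the cases of the last assertion $Z$ is the centre, and $[\g,\g]$ is either a line or equal to $Z$.
\end{proof}

\section{Limits in Appell Humbert families}

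The closedness assertion below is due to Catanese \cite{Cat04} when $d=1$ and $\dim\Ima A=2$. It is close to the theorem of Rollenske \cite{Ro1} on Lie algebras with a stable series. We include a proof since we also need it for a subspace $Z$ not assumed stable. The passage to the limit of the Albanese map is taken from those papers.

\begin{prop}\label{closed}
If bundle structures $J_\nu$ converge in $C^\infty$ to $J\in\sC(M)$, then $J$ is a bundle structure and $p(J_\nu)\to p(J)$.
\end{prop}

\begin{proof}
Since the period is unique, we may pass to subsequences freely. By uniform elliptic estimates, a sequence of $J_\nu$-holomorphic $1$-forms or vector fields which is bounded in $L^2$ has a subsequence converging in $C^\infty$. Put $X=(M,J)$.

\emph{Step 1: the projection.} Let $H_\nu$ be the $m$-dimensional space of holomorphic $1$-forms pulled back from the base. Taking limits of orthonormal bases, we obtain an $m$-dimensional space $H$ of closed holomorphic $1$-forms on $X$ with zero periods on $\La$. The map $H\oplus\bar H\to H^1(M,\C)$ is injective, because pluriharmonic functions on $X$ are constant. Hence its image is $\mathrm{Hom}(\Ga,\C)$.

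It follows that the complex structures of the bases converge. Also, the projections $f_\nu:M\to W/\Ga$, normalized at a base point, converge in $C^\infty$ to a holomorphic map $f$. As a limit of surjective maps from a compact space, $f$ is surjective.

If $y$ is a regular value of $f$, the tori $F_\nu=f_\nu^{-1}(y)$ converge smoothly to $F=f^{-1}(y)$. So $F$ is diffeomorphic to a torus and, by the argument just given, it has $d$ independent closed holomorphic $1$-forms. By (F3) it is a complex torus.

\emph{Step 2: the action.} For each $\nu$ the torus $T=Z/\La$ acts freely on $M$, with generating fields $\xi_\nu(\la)$, $\la\in Z$. We claim that the linear maps $\xi_\nu$ are bounded in $L^2$. Otherwise there are $\la_\nu\to0$ such that $\xi_\nu(\la_\nu)$ converges to a nonzero holomorphic field $\xi$ tangent to the fibres of $f$.

Choose a regular fibre $F$ on which $\xi$ is not identically zero. There $\xi$ is translation invariant, so there is a closed real $1$-form $\eta$ on a tubular neighbourhood of $F$ with $\eta(\xi)=1$ along $F$. The mean value of $\eta(\xi_\nu(\la_\nu))$ over the orbit $F_\nu$ tends to $1$. But this mean value is $\langle[\eta],\la_\nu\rangle$, where $[\eta]\in H^1(F,\R)=Z^\vee$, so it tends to $0$. This proves the claim.

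\emph{Step 3: the quotient.} By Step 2 the actions converge in $C^\infty$ to an action of $T$. By (F4) the limit is conjugate to the approximating actions, hence free. From $J_\nu\xi_\nu(\la)=\xi_\nu(J_{1,\nu}\la)$ we see that the complex structures $J_{1,\nu}$ on $Z$ converge and that the limit action is holomorphic. The complex manifold $X/T$ is diffeomorphic to a torus, and the forms in $H$ descend to it. By (F3) it is a complex torus. So $J$ is a bundle structure, with period $\lim p(J_\nu)$.
\end{proof}

\begin{prop}\label{complex}
Bundle structures whose periods lie in the same component of $\TB$ are deformation equivalent. If $Z$ is stable, then a structure $J'$ which is deformation equivalent to a bundle structure $J$ is a bundle structure, and $p(J)$, $p(J')$ lie in the same component.
\end{prop}

\begin{proof}
Split $\g=Z\oplus W$. An invariant structure preserving $Z$ has the form
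\begin{equation}\label{block}
\begin{pmatrix}J_1&\phi\\0&J_2\end{pmatrix},\qquad (J_1,J_2)\in\TB,\quad J_1\phi+\phi J_2=0 .
\end{equation}
We can shrink $\phi$ to $0$ and then follow a path in $\TB$. The path can be taken piecewise smooth, since $\TB$ is semialgebraic.

If $Z$ is stable, then along a path in $\sC(M)$ the bundle structures form an open set by (F2) and (F1). By Proposition \ref{closed} this set is also closed, and the period is continuous on it.
\end{proof}

\section{Symmetries of torus bundles over tori}

The following is the form in which we use \cite[Proposition 4.1 and Theorem 4.3]{CF2}. Its second assertion is an instance of the rigidity theorem of Lee and Raymond \cite{LR}.

\begin{lem}\label{affine}
Let $J$ be invariant with $JZ=Z$. Every antiholomorphic involution of $(M,J)$ is affine, and its linear part $s$ satisfies $s^2=1$ and $sJ=-Js$.

If two affine involutions of $M$ have lifts with the same square and the same conjugation action on $\Pi$, then they are conjugate by a right translation.
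\end{lem}

\begin{proof}
A lift $\tilde\sigma$ acts on $\Pi$ by conjugation. Extend this action to $\varphi\in\mathrm{Aut}(G)$. Then $\tilde\sigma\varphi^{-1}$ commutes with $\Pi$ and is holomorphic from $-\varphi_*J$ to $J$. By Lemma \ref{rigid}, $\tilde\sigma$ is affine, say $\tilde\sigma(x)=g\psi(x)$. Since $\tilde\sigma^2$ is a left translation, $\psi^2=1$. Antiholomorphy means that $sJ=-Js$.

Let $\tilde\sigma'$ be a second lift as in the statement. The affine map $\tilde\sigma^{-1}\tilde\sigma'$ commutes with $\Pi$, so it is a right translation $R_h$. Equality of the squares gives $\psi(h)=h^{-1}$. The unique square root $k$ of $h$ then satisfies $\psi(k)=k^{-1}$, and $R_k^{-1}\tilde\sigma R_k=\tilde\sigma R_h=\tilde\sigma'$.
\end{proof}

In particular, an isomorphism between the orbifold fundamental group sequences of two real bundles is induced by an equivariant affine diffeomorphism.

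From now on we fix an affine real structure $\sigma$ of some bundle, and assume that its linear part $s$ preserves $Z$. This is automatic if $A$ is nondegenerate. We identify $W$ with an $s$-invariant complement of $Z$, and write
$$Z=U^+\oplus U^-,\qquad W=V^+\oplus V^-$$
for the eigenspace decompositions. Here $\dim U^\pm=d$ and $\dim V^\pm=m$. Put
$$\sX=\{(J_1,J_2)\in\TB\mid sJ_1=-J_1s,\ sJ_2=-J_2s\}.$$

\begin{prop}\label{real}
The periods of the bundle structures in $\sR(M,\sigma)$ are exactly the points of $\sX$. Two such structures whose periods lie in the same component of $\sX$ are real deformation equivalent. The converse holds if $Z$ is stable.
\end{prop}

\begin{proof}
Let $J\in\sR(M,\sigma)$ be a bundle structure. By (F1), a diffeomorphism $h$ homotopic to the identity carries $J$ to an invariant structure. By Lemma \ref{affine}, $h\sigma h^{-1}$ is affine and conjugate to $\sigma$ by a right translation. After composing with this translation we may assume that $h$ commutes with $\sigma$.

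So it suffices to consider the structures \eqref{block} with $(J_1,J_2)\in\sX$ and $s\phi=-\phi s$. Shrinking $\phi$ retracts this family onto $\sX$, which proves the first two assertions. If $Z$ is stable, the period of a real deformation is a path in $\sX$ by Propositions \ref{closed} and \ref{complex}.
\end{proof}

In \cite{CF2} the linear part of $\sigma$ has an off-diagonal block. With our choice of splitting this block is zero, and we allow the block $\phi$ in $J$ instead.

\section{Real elliptic bundles}

Let $d=1$ and choose generators $u^\pm$ of $U^\pm$. Write $A=\alpha\otimes u^++\beta\otimes u^-$. Since $s$ is an automorphism of $\g$,
$$\alpha(V^+,V^-)=0,\qquad\beta(V^+,V^+)=\beta(V^-,V^-)=0.$$
Thus $\dim\Ima A=2$ exactly when $\alpha\ne0$ and $\beta\ne0$.

A pair $(J_1,J_2)$ anticommuting with $s$ is determined by the number $b\neq0$ with $J_1u^-=bu^+$ and the isomorphism $B=J_2|_{V^-}:V^-\to V^+$. Let $L\subset W$ be the graph of $B$, and put $\iota(x)=x^-+ix^+$ for $x=x^++x^-\in W$. Then $\bar U$ is spanned by $u^-+ibu^+$, and $\bar V$ by $\iota(L)$. Therefore \eqref{RR} says that $L$ is isotropic for the real form
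\begin{equation}\label{pencil}
\om_b(x,y):=(\alpha-ib\beta)(\iota x,\iota y)=\alpha(x^-,y^-)-\alpha(x^+,y^+)+b\beta(x,y).
\end{equation}
In matrix form, this is the equation found in \cite[Section 4]{CF2}.

For an alternating form $\om$ on $W$, let $\sL(\om)$ be the set of isotropic $m$-dimensional subspaces $L$ with $L\cap V^+=L\cap V^-=0$. We have shown that
$$\sX=\{(b,L)\mid b\ne0,\ L\in\sL(\om_b)\}.$$
Fix orientations of $V^\pm$, and call the sign of $\det B$ the \emph{sign} of $L$. It records the orientation of $J_2$, while the sign of $b$ records that of $J_1$. The map $(b,B)\mapsto(-b,-B)$ preserves $\sX$, so it suffices to study
$$\sX^+=\sX\cap\{b>0\}.$$

We shall use two elementary facts repeatedly. If an open continuous surjection has connected target and connected fibres, its source is connected. A connected semialgebraic manifold stays connected after removal of a closed semialgebraic set of codimension at least two.

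For a real symplectic space of dimension $2n$, let $\Lag$ be the Lagrangian Grassmannian. It is a connected manifold of dimension $n(n+1)/2$. For a subspace $S$ put $\Lag_S=\{L\in\Lag\mid L\cap S=0\}$.

\begin{lem}\label{one}
If $\dim S\le n$, then $\Lag_S$ is open, dense and connected. Its complement has codimension at least $n-\dim S+1$.
\end{lem}

\begin{proof}
The Lagrangians containing a line $\ell$ form the Lagrangian Grassmannian of $\ell^\perp/\ell$, which has codimension $n$. Letting $\ell$ vary in $\PP(S)$ gives the estimate. It remains to prove connectedness when $\dim S=n$. This is clear for $n\le1$.

For $n\ge2$ consider the pairs $(\ell,L)$ with $\ell$ a line in $L\in\Lag_S$. The projection to $\ell$ is open, being the restriction of a fibre bundle to an open set. It takes values in the complement of $\PP(S)\cup\PP(S^\perp)$, which is connected. The fibre over any point of this complement is $\Lag_{S'}$ in $\ell^\perp/\ell$, where $S'$ is the image of $S\cap\ell^\perp$ and has dimension $n-1$. We conclude by induction.
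\end{proof}

\begin{prop}\label{nondeg}
Let $\om$ be nondegenerate on $W$.
\begin{enumerate}
\item If $V^+\perp V^-$, then $\sL(\om)$ is nonempty and connected.
\item If $V^+$ and $V^-$ are Lagrangian, then $\sL(\om)$ has $m+1$ components, indexed by the signature of $\om(B\,\cdot\,,\cdot)$ on $V^-$.
\item In all other cases $\sL(\om)$ has two components, one of each sign.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), $V^-=(V^+)^\perp$. A Lagrangian transversal to $V^+$ is then transversal to $V^-$, and Lemma \ref{one} applies. In case (2), $B\mapsto\om(B\,\cdot\,,\cdot)$ identifies $\sL(\om)$ with the space of nondegenerate symmetric forms on $V^-$.

In case (3) we may assume, by symmetry, that $V^-$ is not Lagrangian. The manifold $P=\Lag_{V^+}$ is connected by Lemma \ref{one}. Its points are graphs of maps $B:V^-\to V^+$, and $\sL(\om)$ is the complement of $D=\{\det B=0\}$. Let $D^\circ$ be the open subset of $D$ where $L\cap V^-$ is a line not orthogonal to $V^-$.

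First, $\det B$ has nonzero differential along $D^\circ$. Let $v$ span $L\cap V^-$, and let $w\in L$ span $(L+V^-)^\perp$. A tangent vector to $\Lag$ at $L$ is a symmetric form $q$ on $L$. Since $L\to W/V^-$ has kernel $\R v$ and cokernel $W/w^\perp$, the derivative of its determinant is a nonzero multiple of $q(v,w)$. This does not vanish for all $q$.

Next, $D^\circ$ is nonempty and connected. Consider the manifold
$$\tilde D=\{(\ell,L)\in\PP(V^-)\times P\mid\ell\subset L\},$$
of dimension $\dim P-1$, which maps onto $D$. Since $L+V^+=W$, it has no points with $\ell\perp V^+$. We identify $D^\circ$ with the open subset of $\tilde D$ where $L\cap V^-=\ell$ and $\ell\not\perp V^-$. It maps openly to
$$\PP(V^-)\setminus\Big(\PP\big(V^-\cap(V^+)^\perp\big)\cup\PP\big(V^-\cap(V^-)^\perp\big)\Big).$$
The first subspace removed here is proper. The codimension of the second is the rank of $\om|_{V^-}$, which is at least two. The complement of a proper linear subspace in a real projective space is connected, so this target is nonempty and connected.

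The fibre over $\ell$ consists of the Lagrangians of $\ell^\perp/\ell$ which meet trivially the images of $V^+\cap\ell^\perp$ and of $V^-\cap\ell^\perp$. These images have dimensions $m-1$ and $m-2$. By Lemma \ref{one} the fibre is nonempty and connected. Hence so is $D^\circ$.

The same description shows that $D^\circ$ is dense in $\tilde D$. So the closed set $D\setminus D^\circ$ has codimension at least two in $P$. Removing it leaves a connected manifold, in which $D^\circ$ is a closed connected smooth hypersurface. The complement $\sL(\om)$ of this hypersurface has at most two components. Both signs occur, because $\det B$ vanishes simply along $D^\circ$.
\end{proof}

\begin{prop}\label{deg}
Let $\om$ have kernel $R$ of dimension $2k$, and put $r^\pm=\dim(R\cap V^\pm)$. If $k<\max(r^+,r^-)$, then $\sL(\om)$ is empty. If $k\ge\max(r^+,r^-)$ and $2k>r^++r^-$, then $\sL(\om)$ has two components, one of each sign.
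\end{prop}

\begin{proof}
An isotropic subspace of dimension $m$ meets $R$ in dimension at least $k$. This gives the first assertion.

Call a maximal isotropic subspace $I\subset W$ \emph{admissible} if $I+V^+=I+V^-=W$. Then $R\subset I$, $\dim I=m+k$ and $\dim(I\cap V^\pm)=k$. Admissibility means that the Lagrangian $I/R$ meets trivially the subspaces $S^\pm\subset W/R$ orthogonal to the images of $V^\pm$. We have
$$\dim S^\pm=(m-k)-(k-r^\pm).$$
Under the second hypothesis both dimensions are at most $m-k$, and one of them is smaller. By Lemma \ref{one}, the admissible $I$ form a dense, open and connected set.

Every $L\in\sL(\om)$ lies in an admissible $I$. For fixed $I$, these $L$ are the kernels of the maps $q:I\to\R^k$ which are invertible on $I\cap V^+$ and on $I\cap V^-$. The corresponding $B$ maps $I\cap V^-$ onto $I\cap V^+$, and induces on the quotients $V^\pm/(I\cap V^\pm)\cong W/I$ the map $-\mathrm{id}$. Hence, up to a factor depending only on $I$ and the chosen bases, the sign of $L$ is that of
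\begin{equation}\label{sign}
\det(q|_{I\cap V^+})\,\det(q|_{I\cap V^-}).
\end{equation}
After normalizing $q$ on $I\cap V^+$, the set of these $L$ is the product of $GL_k(\R)$ with a vector space. As $k\ge1$, it has one component of each sign. The pairs $(L,I)$ with $L$ of given sign map openly onto the set of admissible $I$, with connected fibres. So they form a connected set.
\end{proof}

We now let $b$ vary. Put $K=\ker A\subset W$ and $K^\pm=K\cap V^\pm$. By \eqref{pencil}, $\ker\om_b\cap V^\pm=K^\pm$ for all $b\ne0$, and $K=K^+\oplus K^-$. Set
$$r=\max(\dim K^+,\dim K^-),\qquad 2k(b)=\dim\ker\om_b,\qquad k_0=\min_{b>0}k(b).$$
Then $k(b)=k_0$ for all but finitely many $b$. By a local section we mean a continuous local section of $\sX^+\to\R_{>0}$.

\begin{lem}\label{section}
Assume $k_0\ge r$, and let $b_0>0$. If $k(b_0)=k_0$, a local section passes through every point of $\sL(\om_{b_0})$. If $\ker\om_{b_0}\ne K$, a local section passes through some point of each of the two components of $\sL(\om_{b_0})$.
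\end{lem}

\begin{proof}
Put $t=b-b_0$, $R=\ker\om_{b_0}$ and $k=k(b_0)$. Near $t=0$ there is a real analytic frame $e_1,f_1,\dots,e_m,f_m$ of $W$ in which
$$\om_b=\sum_{i=1}^m t^{a_i}\,e_i^*\wedge f_i^*,\qquad a_i\in\{0,1,\dots,\infty\},\quad t^\infty=0.$$
To obtain it, split off a plane on which $\om_b$ has minimal order of vanishing, and repeat. We number the frame so that $a_i=0$ exactly for $i\le m-k$. Exactly $k_0$ exponents are infinite. If $k=k_0$, the form is constant in this frame, which proves the first assertion.

For the second, note that the $e_j,f_j$ with $a_j=\infty$ span a space containing $K$ for small $t\ne0$, hence also for $t=0$. As $k_0\ge r$, after a constant linear change among these vectors the subspace
$$E=\langle e_j(0)\mid j>m-k\rangle\subset R$$
meets $K^\pm$ trivially. Thus $E\cap V^\pm=0$.

Choose an admissible $I$ for $\om_{b_0}$. Choose a map $q:I\to\R^k$ which vanishes on $E$ and whose induced map on $I/E$ is invertible on the three $k$-dimensional subspaces
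$$T^\pm=\big((I\cap V^\pm)+E\big)/E\quad\text{and}\quad R/E.$$
Then $L=\ker q$ belongs to $\sL(\om_{b_0})$, and $L\cap R=E$.

We extend $L$ to a local section. After a constant symplectic change of the $e_i,f_i$ with $i\le m-k$, we have $I=R\oplus\langle e_i(0)\mid i\le m-k\rangle$. There are then constants $c_{ij}$ such that $L$ is spanned at $t=0$ by the vectors
$$g_i=e_i+\sum_{j>m-k}c_{ij}f_j\quad(i\le m-k),\qquad g_j=e_j+t^{a_j}\sum_{i\le m-k}c_{ij}f_i\quad(j>m-k).$$
For $i\le m-k<j$ we have $\om_b(g_i,g_j)=t^{a_j}c_{ij}-c_{ij}t^{a_j}=0$. The other products vanish as well. So these vectors span a point of $\sL(\om_b)$ for all small $t$.

It remains to realize both signs. If $K\ne0$, apply a reflection of $W$ which preserves $V^\pm$ and whose $(-1)$-eigenspace is a line in $K^+$ or $K^-$. It preserves every $\om_b$ and changes the sign.

If $K=0$, pick $0\ne e=e^++e^-\in E$. Since $R\cap V^\pm=0$, we have $e^+\notin R$. By Lemma \ref{one} we can choose $I$ so that $e^+\notin I$. Then $T^+\ne T^-$. Otherwise, by counting dimensions, $E$ would lie in $(I\cap V^+)\oplus(I\cap V^-)$, forcing $e^+\in I$. Take a basis of $I/E$ containing bases of $T^+$ and $T^-$. Changing the sign of $q$ on one basis vector in $T^-\setminus T^+$ changes the sign of \eqref{sign}. A small perturbation restores invertibility on $R/E$.
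\end{proof}

\begin{teo}\label{count}
Let $d=1$, with $m$ and $A$ arbitrary. The space $\sX$ has twice as many components as $\sX^+$, and the latter are as follows.
\begin{enumerate}
\item If $k_0<r$, there are $2N$ components, where $N$ is the number of $b>0$ with $k(b)\ge r$. The function $b$ is constant on each of them.
\item If $k_0\ge r$ and $\ker\om_b\ne K$ for some $b>0$, there are two components, one of each sign.
\item If $k_0\ge r$ and $\ker\om_b=K$ for all $b>0$, there are $c$ components when $K=0$ and $2c$ when $K\ne0$, where
$$c=\begin{cases}1&\text{if }\beta=0,\\ m-r+1&\text{if }\alpha=0,\\ 2&\text{otherwise.}\end{cases}$$
\end{enumerate}
In particular, if $K=0$ and $\alpha,\beta\ne0$, there are two components, one of each sign.
\end{teo}

\begin{proof}
If $k_0<r$, only finitely many $b$ satisfy $k(b)\ge r$. For these, $2k(b)>2k_0\ge\dim K$. So (1) follows from Proposition \ref{deg}. Assume from now on that $k_0\ge r$.

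Suppose first that either $K=0$ and $\alpha,\beta\ne0$, or $2k_0>\dim K$. By Propositions \ref{nondeg} and \ref{deg}, each fibre $\sL(\om_b)$ has exactly one component of each sign. Fix a sign. By Lemma \ref{section}, the component of $\sX^+$ which contains the part of $\sL(\om_b)$ of that sign is a locally constant function of $b$. Hence it is constant, and $\sX^+$ has one component of each sign. Both components map onto $\R_{>0}$.

If $K=0$ and $\alpha$ or $\beta$ vanishes, then $\om_b$ is nondegenerate and $\sL(\om_b)$ does not depend on $b$. Parts (1) and (2) of Proposition \ref{nondeg} give the result.

There remains the case $2k_0=\dim K>0$, in which $\dim K^\pm=r=k_0$. Let $\bar\sX^+$ be the analogue of $\sX^+$ for $W/K$, which is covered by the previous cases. Let $\sX'\subset\sX^+$ be the subset where $B(K^-)=K^+$. For such $B$ the isotropy condition involves only the induced map on the quotients. So $\sX'$ is the product of $GL_r(\R)\times\bar\sX^+$ with a vector space.

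If $\ker\om_b=K$, every $L\in\sL(\om_b)$ meets $K$ in dimension at least $r$, so the whole fibre lies in $\sX'$. This proves (3).

If $\ker\om_b\ne K$ for some $b>0$, then $\alpha,\beta\ne0$. So $\sX'$ has four components, two of each sign, and all of them map onto $\R_{>0}$. By Proposition \ref{deg}, a fibre with $\ker\om_b\ne K$ has just one component of each sign. That component meets both components of $\sX'$ of the same sign. This proves (2).
\end{proof}

We still have to define the signature. Suppose that $A=A_0\otimes\la$ is nondegenerate with one-dimensional image, and $d$ is arbitrary. Since $\la\notin\bar U$, relation \eqref{RR} says that $A_0$ is $J_2$-invariant. Then $A_0(J_2\,\cdot\,,\cdot)$ is a nondegenerate symmetric form, the real part of a Hermitian form. Its signature is locally constant on $\TB$. If $d=1$ and $\alpha=0$, take $A_0=\beta$. At a point of $\sX$, the signature is then twice that of $\beta(B\,\cdot\,,\cdot)$ on $V^-$.

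\begin{proof}[Proof of Theorem A]
By Lemma \ref{affine} and Proposition \ref{real}, the family is parametrized by a space which retracts onto the part of $\sX$ with the given orientations. If $\dim\Ima A=2$, this part is nonempty and connected by Theorem \ref{count}. If $\beta=0$, it is connected or empty. If $\alpha=0$, its components are distinguished by the signature, by Proposition \ref{nondeg}(2).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{stable}, $Z$ is stable. By Proposition \ref{complex}, every deformation of $X$ is thus a bundle structure, with the same two orientations and, if $\dim\Ima A=1$, the same signature.

These invariants distinguish the components of $\sX$. For $d=1$ this is Theorem A. For $m=1$ relation \eqref{RR} is empty, so $\sX\cong GL_d(\R)\times\R^*$ and the orientations suffice. Quasi-simplicity now follows from Proposition \ref{real}.

An unmarked real equivalence yields an isomorphism of orbifold fundamental group sequences preserving these invariants. Conversely, by Lemma \ref{affine} such an isomorphism identifies the two pairs $(M,\sigma)$. It places the two periods in one component of $\sX$, and Proposition \ref{real} applies again.
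\end{proof}

\begin{oss}\label{exception}
Let $m=2$, $\alpha=0$ and $\beta$ nondegenerate. The positive definite and the negative definite forms $\beta(B\,\cdot\,,\cdot)$ give two components of $\sX^+$ with the same orientations. In the notation of \cite{CF2} this is the case $L=0$, $a_+=a_-=0$, $\det D\ne0$. It has to be excluded from Theorem 4.9 and Theorem C of that paper. It does not arise under the hypotheses of their Theorem D.
\end{oss}

\section{Bundles which are not quasi-simple}

In the examples, $A/2$ takes values in $\La$ on $\Ga\times\Ga$, and $\Pi=\exp(\Ga\oplus\La)$. The involution $\sigma$ is induced by an automorphism $s$ of $\g$ preserving $\Ga$ and $\La$. The subgroup $\La$ is always characteristic in $\Pi$.

If $J$ and $J'$ are equivalent under unmarked real deformation, then $J$ is real deformation equivalent to $h^*J'$ for some diffeomorphism $h$ commuting with $\sigma$. Such an $h$ induces automorphisms of $\Ga$ and $\La$ which are compatible with $A$ and commute with $s$.

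\begin{lem}\label{flip}
Let $\om_1,\om_2$ be area forms on real planes $W_1,W_2$, and let $\om=\mu_1\om_1+\mu_2\om_2$ with $\mu_j\in\C^*$ and $\mu_1/\mu_2\notin\R$. Let $\zeta_j,\bar\zeta_j$ be a basis of $(W_j)_\C$, and put $c_j=\om(\zeta_j,\bar\zeta_j)$. Then
$$\bar V_t=\langle\zeta_1+tc_1\bar\zeta_2,\ \zeta_2+tc_2\bar\zeta_1\rangle,\qquad0\le t\le\infty,$$
is a path of $\om$-isotropic planes from $\langle\zeta_1,\zeta_2\rangle$ to $\langle\bar\zeta_1,\bar\zeta_2\rangle$, each transversal to its conjugate.
\end{lem}

\begin{proof}
On the two generators $\om$ takes the value $tc_2c_1-tc_1c_2=0$. For finite $t$, transversality means $t^2c_1\bar c_2\ne1$. This holds because $c_j\in i\R\mu_j$ is nonzero, so that $c_1\bar c_2\notin\R$.
\end{proof}

\begin{proof}[Proof of Theorem C {\rm (i)}]
Let $\Ga$ have basis $x_1,y_1,\dots,x_m,y_m$, and let $\La$ have basis $u_1^\pm,\dots,u_d^\pm$. Let the planes $W_j=\langle x_j,y_j\rangle$ be mutually orthogonal for $A$, and set
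$$A(x_j,y_j)=\la_j:=2j\,(u_1^-+j\,u_2^-).$$
Let $s$ fix the $x_j$ and $u^+_l$, and change the sign of the $y_j$ and $u^-_l$. The form $A$ is nondegenerate. The $\la_j$ are pairwise independent, so $\bigcup_jW_j$ is the set of those $w$ for which $A(w,\cdot)$ has rank at most one.

\emph{The subspace $Z$ is stable.} Given a complex structure on $\g$, choose a linear form $\theta$ of type $(1,0)$ with $\theta(\la_j)\ne0$ for all $j$. The form $\theta\circ A$ is nondegenerate on $W_\C$, and it vanishes on the image of $\g^{0,1}$. So this image has dimension at most $m$. Hence $\dim(\g^{0,1}\cap Z_\C)\ge d$, which means that $Z$ is preserved.

\emph{The real locus.} If $J_1$ anticommutes with $s$, then $\bar U\cap U^-_\C=0$. So \eqref{RR} becomes $A(J_2\,\cdot\,,J_2\,\cdot)=A$. This holds exactly when $J_2$ preserves each $W_j$, that is, when $J_2y_j=t_jx_j$ with $t_j\neq0$. Hence $\sX\cong GL_d(\R)\times(\R^*)^m$.

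Fix the orientation of $J_1$ and the product of the signs $\epsilon_j$ of the $t_j$. There remain $2^{m-1}$ components of $\sX$. By Proposition \ref{real} they are distinct real deformation classes.

\emph{They lie in one complex class.} If $J_2$ preserves every $W_j$, then \eqref{RR} holds for every $J_1$. So we can move $J_1$, keeping its orientation, until it preserves the plane $\langle u_1^-,u_2^-\rangle=\Ima A$. This plane is now a complex line. Relation \eqref{RR} becomes the vanishing on $\bar V$ of a single form $\sum\mu_j\,x_j^*\wedge y_j^*$, with $\mu_j/\mu_l\notin\R$ for $j\ne l$. Lemma \ref{flip} changes any two of the signs $\epsilon_j$. We then move $J_1$ back, and apply Proposition \ref{complex}.

\emph{Unmarked classes.} For $m=2$ there is nothing to prove, so let $m\ge3$. An automorphism of $\Pi$ permutes the $W_j$, and hence the $\pm\la_j$. The divisibilities $2j$ of the $\la_j$ in $\La$ are distinct, so the permutation is trivial. Each $\la_j$ is therefore an eigenvector, with eigenvalue the determinant on $W_j$. A map of a plane with three pairwise independent eigenvectors is scalar, so these determinants are all equal. Thus $(\epsilon_1,\dots,\epsilon_m)$ is an unmarked invariant up to a common sign. This leaves at least $2^{m-2}$ classes.
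\end{proof}

\begin{proof}[Proof of Theorem C {\rm (ii)}]
Take $\La=\frac12\Z u^+\oplus\frac12\Z u^-$ and an $A$-orthogonal sum
$$W=K\oplus W_0\oplus W_1\oplus\dots\oplus W_N,$$
with $\Ga$ spanned by the following bases. The kernel $K$ has basis $\kappa_1,\kappa_2\in V^+$. The plane $W_0$ has basis $w_1,w_2\in V^-$, with $\alpha(w_1,w_2)=1$. For $l\ge1$, $W_l$ has basis $v_{l1}^\pm,v_{l2}^\pm\in V^\pm$, and the nonzero products are
$$\alpha(v_{l1}^-,v_{l2}^-)=-\alpha(v_{l1}^+,v_{l2}^+)=l,\qquad\beta(v_{l1}^+,v_{l2}^-)=\beta(v_{l1}^-,v_{l2}^+)=1.$$
For $b>0$ the form $\om_b$ is degenerate on $W_l$ only when $b=l$. Its kernel there is then $R_l=\langle v_{l1}^--v_{l1}^+,\ v_{l2}^--v_{l2}^+\rangle$. So $k_0=1<r=2$. By Theorem \ref{count}, the values of $|b|$ on $\sX$ are $1,\dots,N$.

\emph{The number $|b|$ is an unmarked real invariant.} We first show that a real deformation of a bundle structure consists of bundle structures. Closedness is Proposition \ref{closed}. By (F2), a small real deformation is isomorphic to an invariant structure $J'$. If $J'$ did not preserve $Z=[\g,\g]$, it would preserve the centre $K\oplus Z$, by Lemma \ref{stable}. Apply Lemma \ref{affine} with the centre in place of $Z$. It shows that $J'$ anticommutes on the centre with the map induced by $\sigma$. This is impossible, as that map has eigenvalues $1,1,1,-1$.

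So the period of a real deformation is a path in $\sX$, along which $b$ is constant. Moreover, a diffeomorphism commuting with $\sigma$ maps $u^\pm$ to itself or its negative, and so preserves $|b|$.

\emph{All the values occur in one complex class.} Fix an orientation of $W$, and let $b=j\in\{1,\dots,N\}$. Put $\om=\alpha-ij\beta$. For $l\neq j$, $l\ge1$, the plane $L_l=\langle v_{l1}^-+v_{l1}^+,\ v_{l2}^--v_{l2}^+\rangle$ is $\om_j$-isotropic. Choose $\eta_1,\eta_2\in\iota(W_j)$ with $\om(\eta_1,\eta_2)=1$. Let $\xi_1,\xi_2$ be vectors which, together with their conjugates, form a basis of $(K\oplus W_0)_\C$. Consider the complex span
$$\bar V=\Big\langle\,\xi_1+t\eta_1,\ \ \xi_2-\om(\xi_1,\xi_2)\eta_2,\ \ \iota(R_j),\ \ \iota(L_l)\ (l\ne j)\,\Big\rangle.$$
It is always transversal to its conjugate. It is $\om$-isotropic if $t=1$ or if $\om(\xi_1,\xi_2)=0$.

Start from $t=1$, $\xi_1=\iota(w_1\pm\kappa_1)$ and $\xi_2=\iota(w_2+\kappa_2)$, with the sign chosen to give the fixed orientation. Then $\bar V$ is spanned by vectors of $\iota(W)$, so it is a point of $\sX$ with $b=j$. The possible pairs $(\xi_1,\xi_2)$ form a copy of $GL_4(\R)$. So we can move to $\xi_1=\kappa_2\pm i\kappa_1$, $\xi_2=w_2+iw_1$, for a suitable sign. Now $\om(\xi_1,\xi_2)=0$, and we let $t$ go to $0$.

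The result is the sum of a complex structure on $W_0$, independent of $j$, and a structure on $W'=K\oplus W_1\oplus\dots\oplus W_N$. The latter anticommutes with the involution $s'$ of $W'$ obtained from $s$ by changing the sign of $\kappa_2$. For $(W',s')$ we have $k_0=r=1$ and $\ker\om_1\ne K$. By Theorem \ref{count}(2), the $N$ structures on $W'$ obtained for $j=1,\dots,N$ lie in one component of the real locus of $s'$. Adding the fixed structure on $W_0$ preserves \eqref{RR}, so we get paths in $\TB$ joining them. By Proposition \ref{complex}, the $N$ starting points are deformation equivalent.
\end{proof}

The last example shows that the unmarked classification in Theorem B needs the orientations.

\begin{ex}\label{three}
Let $m=2$ and $d=1$. Take $A$-orthogonal planes $W_j=\langle x_j,y_j\rangle$ with $A(x_j,y_j)=\la_j$ for $j=1,2$. Let $\Ga$ be spanned by the $x_j,y_j$, and let $\La$ have basis $\la_1/2,\la_2/2$. Let $s$ exchange the indices $1$ and $2$. Thus $M$ is the square of a Heisenberg threefold, and $\sigma$ exchanges the factors. All the hypotheses of \cite[Theorem D]{CF2} hold.

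Put $J_1\la_1=\la_2$ and $\zeta_j=x_j+iy_j$. In Lemma \ref{flip} we then have $|c_1|=|c_2|$. One checks directly that $s\bar V_t$ is the conjugate of $\bar V_t$ for $t=1/|c_1|$. So $(J_1,\bar V_{1/|c_1|})$ defines a real manifold $X$. The pair $(-J_1,\langle\zeta_1,\bar\zeta_2\rangle)$ defines a second real manifold $X'$, with the same involution and the same orientation of $M$.

The complex manifold $X$ deforms to $(J_1,\bar V_0)$. This is isomorphic to $X'$ through the automorphism $y_2\mapsto-y_2$, $\la_2\mapsto-\la_2$. On the other hand, an automorphism commuting with $s$ multiplies $\alpha=\frac12(x_1^*\wedge y_1^*+x_2^*\wedge y_2^*)$ by a scalar. So it preserves the orientation $\alpha\wedge\alpha$ of $W$. The bases of $X$ and $X'$ have opposite orientations. By Theorem B, $X$ and $X'$ are not equivalent under unmarked real deformation, although they are equivariantly diffeomorphic and equivalent under unmarked complex deformation.
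\end{ex}

\end{document}
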